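\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{claim}[subsection]{Claim}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\lra}{\longrightarrow}
\newcommand{\eq}{/\!\!/}
\newcommand{\cP}{\mathcal P}
\newcommand{\Rb}{\overline{R}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\pagestyle{plain}

\title{K-theory of Coxeter groups and the extended quotient of the Davis complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the K-theory of the reduced $C^*$-algebra of every finitely generated Coxeter group $W$ away from the prime $2$, and integrally if the diagram of $W$ contains no $D_4$. The answer is the ordinary K-homology of an explicit finite complex, the extended quotient of the Davis complex. We deduce that any two finite abelian groups are the torsion subgroups of $K_0(C^*_rW)$ and $K_1(C^*_rW)$ for some $W$. We also show that the spectral sequence from the Bredon homology of a Coxeter group to its K-theory can have nonzero differentials of arbitrarily large length.
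\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent
When a finite group acts on a space, each orbit contributes the representation ring of its isotropy group to equivariant K-theory. With complex coefficients one can trade representations for conjugacy classes, and equivariant K-theory turns into the ordinary K-theory of an enlarged orbit space. This remains true for proper actions of infinite discrete groups, and the space in question is the following:

\begin{defn}
Let $G$ be a discrete group and let $X$ be a proper $G$-CW complex. The extended quotient of $X$ is the space
\[ X \eq G = \{ (x,g) \in X \times G \; | \; gx = x \}/G = \coprod_{[g]} X^g/C_G(g), \]
where $G$ acts on itself by conjugation, and $[g]$ runs over the conjugacy classes of elements of finite order.
\end{defn}

\noindent
The Chern character of Baum and Connes \cite{BC} identifies the equivariant K-homology $K_*^G(X) \otimes \C$ with $K_*(X \eq G) \otimes \C$. L\"uck \cite{L} has a refinement for which it is enough to invert the orders of the finite subgroups of $G$. Neither result gives information at the primes dividing those orders.

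\medskip
\noindent
The groups considered here are the finitely generated Coxeter groups. Such a group $W$ acts properly on its Davis complex $\Sigma$, and $K^W_*(\Sigma)$ is the K-theory of the reduced $C^*$-algebra $C_r^*W$. The problem of computing these groups integrally has been solved for several families. S\'anchez-Garc\'ia \cite{SG} treated right-angled and even Coxeter groups (see also \cite{DL}). Lafont, Ortiz, Rahm and S\'anchez-Garc\'ia \cite{LORS} treated cocompact reflection groups of hyperbolic $3$-space, and Solleveld \cite{So} treated the extended affine Weyl groups of a list of classical root data. In all these cases the K-groups are free abelian. This leaves open what the answer is for a general Coxeter group, which torsion it can contain, and whether it can always be read off from Bredon homology.

\medskip
\noindent
We have two aims. The first is to show that for Coxeter groups the comparison with the extended quotient needs almost no denominators. It holds for all $W$ once $2$ is inverted, and it holds over the integers if $W$ has no parabolic subgroup of type $D_4$. The second is to use this formula to answer the other two questions. The torsion turns out to be completely arbitrary, and the Atiyah-Hirzebruch spectral sequence of any finite complex occurs as a summand in the equivariant spectral sequence of some Coxeter group. One case is not covered: we do not compute the $2$-primary torsion when $D_4$ is present.

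\medskip
\noindent
The proof combines several known ideas. The quotient of a representation ring by parabolically induced characters was studied for Weyl groups by Reeder \cite{R}. The splitting of the normalizer of a parabolic subgroup into a reflection part and a complement is due to Howlett \cite{H} for finite groups, and to Brink \cite{Br}, Borcherds \cite{Bo} and Brink-Howlett \cite{BH} in general. Decomposing a system of representation rings over the poset of spherical subsets according to parabolic type, and evaluating the summands on quotients of the Davis complex, is a technique used for Kac-Moody groups in \cite{Ki}. What we add is a way to realize such a decomposition in K-theory itself. We never divide by the reflection part of a normalizer. We use a fundamental domain for it instead, and this is why its order need not be inverted.

\subsection{Organization of the Paper:}

\noindent
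Section 2 fixes notation and states the results. In Section 3 we find a suitable fundamental domain inside the fixed point space of a parabolic subgroup, and in Section 4 we construct bases for the representation rings of finite Coxeter groups. The K-theory of the Davis complex is computed in Section 5. Section 6 contains the examples with prescribed torsion and differentials, and Section 7 collects some remarks on low dimensions and on the prime $2$. The Appendix verifies a fact about finite Coxeter groups that is needed in Section 3.

\section{Background and Statement of Results}

\noindent
We use \cite{D} as a general reference. Let $(W,S)$ be a Coxeter system with $S$ finite. The order $m_{st}$ of $st$ is called the label of the pair $s,t$. A subset $J \subseteq S$ is {\em spherical} if the subgroup $W_J$ it generates is finite, and the {\em components} of $J$ are those of its Coxeter diagram. A {\em finite parabolic subgroup} is a conjugate of $W_J$ with $J$ spherical, and its rank is $|J|$. These subgroups are closed under intersection, and the ones contained in $W_J$ are exactly the parabolic subgroups of $W_J$. Every element $w$ of finite order lies in a smallest one, its {\em parabolic closure}.

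\medskip
\noindent
An element of a finite Coxeter group $Q$ is {\em elliptic} if it lies in no proper parabolic subgroup. We write $\Ell(Q)$ for the set of elliptic conjugacy classes, and $R(Q)$ for the complex representation ring.

\begin{defn}
The Davis complex $\Sigma$ is the realization of the poset of cosets $wW_J$, with $w \in W$ and $J$ spherical, ordered by inclusion.
\end{defn}

\noindent
The stabilizer of a simplex of $\Sigma$ is a finite parabolic subgroup, and it fixes the simplex pointwise. The space $\Sigma$ is a cocompact classifying space for proper $W$-actions \cite{D}. Coxeter groups have the Haagerup property \cite{BJS}, so by \cite{HK} the assembly map is an isomorphism:
\[ K_*^W(\Sigma) \cong K_*(C_r^*W). \]

\medskip
\noindent
{\bf Equivariant K-homology}:

\noindent
For a countable discrete group $G$, the theory $K_*^G$ is defined on proper $G$-CW pairs by means of Kasparov's groups, with cocompact supports \cite{BCH,Kas,MV}. We need three standard properties.

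\begin{enumerate}[(K1)]
\item It is a $G$-homology theory. For a finite subgroup $F$, we have $K_*^G(G/F) = R(F)[\beta^{\pm 1}]$ with $\beta$ of degree $2$, and maps between orbits act by induction of representations. If $G$ acts freely on $X$, then $K_*^G(X) = K_*(X/G)$.
\item For $H \subseteq G$, there is a natural isomorphism $K_*^H(X) \cong K_*^G(G \times_H X)$.
\item Let $H \rightarrow \Gamma$ be a surjection with finite kernel $Q$, and let $\rho$ be a finite dimensional unitary representation of $H$. Pulling back a cycle to $H$ and tensoring with $\rho$ defines a transformation of $\Gamma$-homology theories $K_*^{\Gamma}(X) \rightarrow K_*^H(X)$. On the free orbit $X = \Gamma = H/Q$, it sends $1$ to $\rho|_Q \in R(Q)$.
\end{enumerate}

\noindent
The skeleta of $\Sigma$ give rise to the {\em equivariant spectral sequence}
\[ E^1_{p,*} = \bigoplus_{J_0 \subsetneq \cdots \subsetneq J_p} R(W_{J_0})[\beta^{\pm 1}] \; \Rightarrow \; K_*(C_r^*W), \]
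where the sum is over chains of spherical subsets. Its $E^2$-term is the Bredon homology of $\Sigma$ with coefficients in the representation ring \cite{MV,SG}. The following theorem is proved in Section 5.

\begin{thm} \label{main}
Let $(W,S)$ be a Coxeter system with $S$ finite. Let $\Lambda = \Z$ if no subset of $S$ has type $D_4$, and let $\Lambda = \Z[\frac{1}{2}]$ otherwise. Then there is an isomorphism of graded groups:
\[ K_*(C_r^*W) \otimes \Lambda \; \cong \; K_*(\Sigma \eq W) \otimes \Lambda \; = \; \bigoplus_{[w]} K_*(\Sigma^w/C_W(w)) \otimes \Lambda. \]
After tensoring with $\Lambda$, the equivariant spectral sequence is isomorphic to the Atiyah-Hirzebruch spectral sequence of $\Sigma \eq W$. In particular, the Bredon homology becomes $H_*(\Sigma \eq W; \Lambda)$.
\end{thm}

\begin{remark}
The space $\Sigma \eq W$ can be written down from the Coxeter diagram. It is the realization of the finite poset of pairs $(J,c)$, with $J$ spherical and $c$ a conjugacy class of $W_J$; see Claim \ref{poset}. The isomorphism in the theorem depends on choices.
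\end{remark}

\noindent
In Section 6 we apply this to groups whose labels all belong to $\{2,3,\infty\}$, and obtain:

\begin{thm} \label{torsion}
Let $T_0$ and $T_1$ be finite abelian groups. There is a Coxeter group $W$ with labels in $\{2,3,\infty\}$, such that the torsion subgroup of $K_i(C_r^*W)$ is isomorphic to $T_i$ for $i = 0,1$.
\end{thm}

\begin{thm} \label{universal}
Let $L$ be a nonempty finite CW complex. There is a Coxeter group $W$ with labels in $\{2,3,\infty\}$, such that $\tilde{K}_{*-1}(L)$ is a direct summand of $K_*(C_r^*W)$. From $E^2$ onwards, the reduced Atiyah-Hirzebruch spectral sequence of $L$, shifted by one column, is a direct summand of the equivariant spectral sequence of $W$. In particular, for each odd prime $p$ there is such a group with $d^{2p-1} \neq 0$.
\end{thm}

\noindent
{\em In Sections 3, 4 and 5, we fix a ring $\Lambda$ equal to $\Z$ or $\Z[\frac{1}{2}]$. If $\Lambda = \Z$, all Coxeter diagrams considered there are assumed to contain no $D_4$.}

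\section{Structure of the spaces $\Sigma^Q$}

\noindent
We first recall some facts about normalizers. Let $V$ be the geometric representation of $W$, with its basis of simple roots $\alpha_s$. For a spherical subset $I$, put $Q = W_I$ and $\Pi_I = \{ \alpha_s \, | \, s \in I\}$. The normalizer of $Q$ splits \cite{H,BH}:
\[ N_W(Q) = Q \rtimes N_I, \quad \mbox{where} \quad N_I = \{ w \in W \; | \; w \Pi_I = \Pi_I \}. \]
Thus $N_I$ acts on $Q$ through automorphisms of the diagram $I$. Let $w_J$ denote the longest element of a finite group $W_J$. By a theorem of Deodhar \cite{De} (see also \cite{BH}), every element of $N_I$ is a product $\nu_k \cdots \nu_1$ of the following form. There are subsets $I = I_1, \ldots, I_{k+1} = I$ and elements $s_j \in S - I_j$, such that the component $L_j$ of $s_j$ in $I_j \cup \{s_j\}$ is spherical, and
\[ \nu_j = w_{L_j} \, w_{L_j - \{s_j\}}, \quad \quad \nu_j \Pi_{I_j} = \Pi_{I_{j+1}}. \]
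Call an irreducible finite type {\em rigid} if it has an even label greater than two. These are the types $B_n$, $F_4$ and $I_2(2k)$ with $n,k \geq 2$. In each of them the longest element is central.

\begin{claim} \label{components}
The group $N_I$ centralizes every rigid component of $I$. If an element of $N_I$ belongs to a finite parabolic subgroup containing $Q$, then it maps each component of $I$ that is not of type $A$ to itself.
\end{claim}
\begin{proof}
Let $C$ be a rigid component of $I_j$. If $C$ is not contained in $L_j$, then it commutes with $L_j$. Otherwise $L_j$ is rigid as well, so $w_{L_j}$ centralizes $C$. So does $w_{L_j - \{s_j\}}$, because $C$ is a component of $L_j - \{s_j\}$ and $w_C$ is central in $W_C$. In both cases $\nu_j$ centralizes $C$, which is therefore a component of $I_{j+1}$. The first statement follows by induction on $j$.

\medskip
\noindent
A subdiagram of a connected spherical diagram has at most one component that is not of type $A$. Hence each irreducible factor of a finite parabolic subgroup $P \supseteq Q$ contains at most one such factor of $Q$. Conjugation by an element of $P$ preserves the factors of $P$, and the second statement follows.
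\end{proof}

\noindent
Now let $P$ be a finite Coxeter group with reflection representation $V_P$, and let $Q \subseteq P$ be a parabolic subgroup. The group $N_P(Q)/Q$ acts faithfully on $V_P^Q$. Define the {\em defect group} $\delta(P,Q)$ to be its quotient by the subgroup generated by the elements that act on $V_P^Q$ as reflections. The next lemma can be extracted from the description of normalizers in \cite{H}. We give a direct proof in the Appendix.

\begin{lemma} \label{defect}
The group $\delta(P,Q)$ is a $2$-group. It is trivial if the diagram of $P$ contains no $D_4$.
\end{lemma}

\noindent
We can now describe the action of $N_I$ on the fixed point complex of $Q = W_I$.

\begin{thm} \label{chamber}
There is a decomposition $N_I = \Omega \rtimes \Gamma$, and a $\Gamma$-invariant subcomplex $Y \subseteq \Sigma^Q$, with the following properties:
\begin{enumerate}[(a)]
\item $\Omega$ is generated by elements that belong to finite parabolic subgroups containing $Q$.
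\item Each $\Omega$-orbit of simplices of $\Sigma^Q$ has exactly one member in $Y$.
\item The stabilizers in $\Gamma$ of the simplices of $Y$ are finite groups whose orders are invertible in $\Lambda$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $U \subseteq V^*$ be the interior of the Tits cone. It is an open convex set on which $W$ acts properly \cite{V,D}. It is partitioned into convex facets, indexed by the cosets $wW_J$ with $J$ spherical. Every point of the facet indexed by $wW_J$ has stabilizer $wW_Jw^{-1}$, and the closure of this facet in $U$ is the union of the facets indexed by cosets containing $wW_J$.

\medskip
\noindent
The set $U^Q$ is open and convex in the vector space $E = (V^*)^Q$, and it is the union of the facets indexed by the vertices of $\Sigma^Q$. The group $N_I$ acts properly on $U^Q$. The action is faithful, since $U^Q$ has points whose stabilizer in $W$ is $Q$. Let $\Omega$ be the normal subgroup of $N_I$ generated by the elements that act on $E$ as reflections. By convexity, each of these reflections fixes a point of $U^Q$, which gives (a).

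\medskip
\noindent
We apply the basic facts on proper actions generated by reflections (\cite{V}, or \cite{D} Section 10.1). The group $\Omega$ permutes the components of the complement of its mirrors in $U^Q$ simply transitively. The closure $\Delta$ in $U^Q$ of one component meets each $\Omega$-orbit exactly once, and the stabilizer $\Omega_x$ of a point is generated by the reflections it contains. Let $\Gamma$ be the stabilizer of $\Delta$ in $N_I$. Simple transitivity gives $N_I = \Omega \rtimes \Gamma$.

\medskip
\noindent
Stabilizers are constant along facets, so a facet in $U^Q$ is either contained in a given mirror or disjoint from it. Hence $\Delta$ is a union of facets. Let $Y$ be the subcomplex of $\Sigma^Q$ spanned by the corresponding cosets. As $\Delta$ is closed, a chain of cosets is a simplex of $Y$ if and only if the facet of its smallest member lies in $\Delta$. The stabilizer of that facet is the stabilizer of the whole chain. This proves (b).

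\medskip
\noindent
Finally, take $x \in \Delta$, and let $P$ be its stabilizer in $W$. Suppose that $\omega \gamma$ fixes $x$, where $\omega \in \Omega$ and $\gamma \in \Gamma$. Then $x$ and $\gamma x$ are points of $\Delta$ in the same $\Omega$-orbit, so both $\gamma$ and $\omega$ fix $x$. Therefore
\[ N_P(Q)/Q \cong (N_I)_x = \Omega_x \rtimes \Gamma_x. \]
As a representation of $P$, the space $V^*$ is the sum of $V_P$ and a trivial representation. So an element of $(N_I)_x$ is a reflection on $E$ if and only if it is a reflection on $V_P^Q$. It follows that $\Gamma_x \cong \delta(P,Q)$, and (c) is a consequence of Lemma \ref{defect}.
\end{proof}

\section{Elliptic characters}

\noindent
In this section we look for bases of representation rings that are permuted by parabolic induction.

\begin{defn}
For a finite Coxeter group $Q$, let $\Rb(Q)$ be the quotient of $R(Q)$ by the span of the representations induced from proper parabolic subgroups.
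\end{defn}

\noindent
Over $\C$, the induced characters span the class functions that vanish on elliptic elements. So restriction of characters identifies $\Rb(Q) \otimes \C$ with the space of functions on $\Ell(Q)$, and the rank of $\Rb(Q)$ is $|\Ell(Q)|$. For products we have
\[ \Rb(Q_1 \times Q_2) = \Rb(Q_1) \otimes \Rb(Q_2), \quad \quad \Ell(Q_1 \times Q_2) = \Ell(Q_1) \times \Ell(Q_2). \]
The group $\Rb(Q)$ could a priori have torsion. For an integer $r \geq 1$, consider the statement:

\medskip
\noindent
$(\mbox{F}_r)$ \quad {\em $\Rb(Q) \otimes \Lambda$ is torsion free for all irreducible $Q$ of rank less than $r$.}

\medskip
\noindent
We will prove $(\mbox{F}_r)$ for all $r$ in Theorem \ref{free}, by an induction that uses the results of this section.

\medskip
\noindent
For an irreducible finite type $\tau$, let $W_\tau$ be the corresponding Coxeter group. Let $G_\tau$ be the trivial group if $\tau$ is rigid, and the group of all diagram automorphisms otherwise.

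\begin{claim} \label{basis}
The group $G_\tau$ acts trivially on $\Ell(W_\tau)$. If $\Rb(W_\tau) \otimes \Lambda$ is torsion free, then there is a set $B_\tau$ of finite dimensional unitary representations of $W_\tau \rtimes G_\tau$, whose restrictions to $W_\tau$ form a basis of $\Rb(W_\tau) \otimes \Lambda$.
\end{claim}
\begin{proof}
Whenever $\Rb(W_\tau) \otimes \Lambda$ is torsion free, it has a basis consisting of actual representations $\rho_1, \ldots, \rho_e$ of $W_\tau$. Indeed, we may multiply the members of any basis by units of $\Lambda$ to make them virtual representations. We may then add copies of the regular representation, which is zero in $\Rb(W_\tau)$. If $G_\tau$ is trivial there is nothing more to do. Three cases remain.

\medskip
\noindent
{\bf The types $A_n$, $D_{2k+1}$, $E_6$, $I_2(2k+1)$}. The nontrivial diagram automorphism $\sigma$ is conjugation by the longest element $w_0$. It fixes all conjugacy classes, and each $\rho_i$ extends on setting $\rho_i(\sigma) = \rho_i(w_0)$.

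\medskip
\noindent
{\bf The types $D_{2k}$, $k \geq 3$}. The elliptic classes in type $D_n$ consist of products of negative cycles. They are indexed by the partitions $\lambda$ of $n$ with an even number of parts \cite{GP}, and are distinguished by their characteristic polynomials $\prod (t^{\lambda_i}+1)$. Diagram automorphisms are induced by linear maps of the reflection representation, so they fix these classes. If $\Rb(W_\tau) \otimes \Lambda$ is torsion free, it follows that the generator $\sigma$ of $G_\tau = \Z/2$ acts trivially on it. Let $B_\tau$ consist of the representations of $W_\tau \rtimes G_\tau$ induced from the $\rho_i$. Their restrictions $\rho_i + \rho_i^{\sigma}$ represent $2 \rho_i$, and $2$ is a unit of $\Lambda$ in this case.

\medskip
\noindent
{\bf The type $D_4$}. The elliptic classes are fixed for the same reason. There are three of them, represented by a Coxeter element $c$, an element $a$ with $a^2 = -1$, and the element $c^3 = -1$. All characters are integer valued, and they satisfy $\chi(c) \equiv \chi(c^3)$ modulo $3$. So if $\Rb(W_\tau) \otimes \Lambda$ is torsion free, evaluation at $(c,a,-1)$ embeds it in a submodule of index $3$ in $\Lambda^3$. The trivial representation, the reflection representation and its exterior square all extend to $W_\tau \rtimes G_\tau$. Their values are
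\[ (1,1,1), \quad \quad (-1,0,-4), \quad \quad (0,2,6). \]
These vectors have determinant $12$. Since $\Lambda = \Z[\frac{1}{2}]$, they span a submodule of index $3$, and so they form a basis.
\end{proof}

\noindent
Assume $(\mbox{F}_r)$ for the rest of this section. For each type $\tau$ of rank less than $r$, fix a set $B_\tau$ as above, and a bijection between $B_\tau$ and $\Ell(W_\tau)$. Choose one representative $Q = W_I$ in each conjugacy class of finite parabolic subgroups of $W$ of rank less than $r$. Identify every component $C$ of $I$ with the standard diagram of its type $\tau(C)$, and define
\[ B(Q) = \prod_C B_{\tau(C)}. \]
We regard $b \in B(Q)$ as a representation of $Q$, namely the external tensor product of its entries. Then $B(Q)$ is a basis of $\Rb(Q) \otimes \Lambda$. Suppose that $I$ has $m_\tau$ components of type $\tau$. By Claim \ref{components}, the action of $N_I$ on $I$ gives a homomorphism to a product of wreath products:
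\[ Q \rtimes N_I \lra \prod_\tau \, (W_\tau \rtimes G_\tau) \wr \mathfrak{S}_{m_\tau}. \]
From this we obtain the following three facts.

\begin{enumerate}[(B1)]
\item The group $N_I$ acts on $B(Q)$ by permuting entries, and this agrees with its action on characters of $Q$. The chosen bijections identify $B(Q)$ with $\Ell(Q)$ as $N_I$-sets.
\item If $N_{I,b}$ is the stabilizer of $b \in B(Q)$, then $b$ extends to a unitary representation $\rho_b$ of $Q \rtimes N_{I,b}$. Here permutations act by exchanging equal tensor factors.
\item If $P \supseteq Q$ is a finite parabolic subgroup, then $N_P(Q)$ acts trivially on $B(Q)$ and on $\Ell(Q)$. This follows from the second part of Claim \ref{components}, since a group of type $A$ has only one elliptic class.
\end{enumerate}

\noindent
For a conjugate $Q'$ of $Q$, we define the set of characters $B(Q')$ by conjugating $B(Q)$. By (B1), it does not depend on the conjugating element.

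\begin{claim} \label{induction}
Let $P$ be a finite parabolic subgroup of $W$ of rank less than $r$. Then the characters $\Ind_Q^P(b)$ form a basis of $R(P) \otimes \Lambda$, where $(Q,b)$ runs over the $P$-conjugacy classes of pairs consisting of a parabolic subgroup $Q \subseteq P$ and an element $b \in B(Q)$.
\end{claim}
\begin{proof}
The module $R(P) \otimes \Lambda$ is spanned by $B(P)$ together with the characters induced from proper parabolic subgroups. By induction on the rank, it is spanned by the given characters. Every element of $P$ is elliptic in exactly one parabolic subgroup, its parabolic closure. So the conjugacy classes of $P$ correspond to the $P$-conjugacy classes of pairs $(Q,c)$ with $c \in \Ell(Q)$. By (B1), there are equally many classes of pairs $(Q,b)$. A spanning set of a free $\Lambda$-module whose size equals the rank is a basis.
\end{proof}

\section{The K-theory of the Davis complex}

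\noindent
We continue to assume $(\mbox{F}_r)$. Let $Q = W_I$ be one of the representatives chosen in Section 4, and let $\Omega$, $\Gamma$ and $Y$ be as in Theorem \ref{chamber}. For a $W$-subcomplex $X \subseteq \Sigma$, define
\[ Z_Q(X) = (Y \cap X) \times B(Q), \quad \quad M_Q(X) = E\Gamma \times_{\Gamma} Z_Q(X), \]
where $E\Gamma$ is a contractible free $\Gamma$-CW complex. We will compare $K_*(M_Q(X))$ with both sides of Theorem \ref{main}.

\medskip
\noindent
By (B3) and part (a) of Theorem \ref{chamber}, the group $\Omega$ acts trivially on $B(Q)$. Part (b) and (B1) then give
\begin{equation} \label{quot}
Z_Q(X)/\Gamma \; = \; X^Q \times_{N_W(Q)} B(Q) \; \cong \; X^Q \times_{N_W(Q)} \Ell(Q).
\end{equation}
All isotropy groups of $\Sigma$ are parabolic, so an element of finite order has the same fixed points as its parabolic closure. The right hand side of (\ref{quot}) is therefore the part of $X \eq W$ that comes from elements whose parabolic closure is conjugate to $Q$. Collapsing $E\Gamma$ defines a map
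\[ \Psi_Q : K_*(M_Q(X)) \lra K_*(X \eq W). \]

\noindent
Next, choose one element $b$ in each $\Gamma$-orbit of $B(Q)$, and let $\Gamma_b$ be its stabilizer. Then $K_*(M_Q(X))$ is the sum of the groups $K_*^{\Gamma_b}(E\Gamma \times (Y \cap X))$. The subgroup $H_b = Q \rtimes \Gamma_b$ of $W$ acts on $Y \cap X$ through $\Gamma_b$. Consider the composite
\begin{align*}
K_*^{\Gamma_b}(E\Gamma \times (Y \cap X)) & \lra K_*^{\Gamma_b}(Y \cap X) \lra K_*^{H_b}(Y \cap X) \\
& \; \cong \; K_*^W(W \times_{H_b} (Y \cap X)) \lra K_*^W(X).
\end{align*}
The first map is induced by projection, the second is (K3) for the representation $\rho_b$ of (B2), and the last is induced by the action of $W$. Summing over $b$ defines
\[ \Phi_Q : K_*(M_Q(X)) \lra K_*^W(X). \]
Let $M(X)$ be the disjoint union of the spaces $M_Q(X)$ over all representatives $Q$ of rank less than $r$. Let $\Psi$ and $\Phi$ be the sums of the maps above. They are defined in the same way for pairs of $W$-subcomplexes, they are natural for inclusions, and they commute with boundary maps.

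\begin{thm} \label{compare}
Assume $(\mbox{F}_r)$, and let $X \subseteq \Sigma$ be a $W$-subcomplex whose isotropy groups have rank less than $r$. Then both of the maps
\[ K_*(X \eq W) \stackrel{\Psi}{\longleftarrow} K_*(M(X)) \stackrel{\Phi}{\lra} K_*^W(X) \]
become isomorphisms after tensoring with $\Lambda$. The same is true of the maps of spectral sequences obtained by filtering $X$ by its skeleta $X^{(p)}$.
\end{thm}
\begin{proof}
The filtration is finite and $\Lambda$ is flat, so it is enough to consider the $E^1$-terms. By the hypothesis on $X$, the space $X \eq W$ is the disjoint union of the spaces (\ref{quot}). Its $p$-skeleton is $X^{(p)} \eq W$.

\medskip
\noindent
{\bf The map $\Psi$}. The group $K_*(M_Q(X^{(p)}), M_Q(X^{(p-1)}))$ is a sum indexed by the $p$-cells of $Z_Q(X)/\Gamma$. The summand of a cell with stabilizer $F \subseteq \Gamma$ is $K_{*-p}(BF)$. By part (c) of Theorem \ref{chamber}, the reduced homology of $BF$ with coefficients in $\Lambda$ vanishes. Hence $K_*(BF) \otimes \Lambda$ is the free $\Lambda[\beta^{\pm 1}]$-module on the class of a point. This shows that $\Psi \otimes \Lambda$ is an isomorphism on $E^1$.

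\medskip
\noindent
{\bf The map $\Phi$}. Let $e$ be a $p$-simplex of $X$ with stabilizer $P$. Its orbit contributes $R(P)[\beta^{\pm 1}]$ to $K_*^W(X^{(p)}, X^{(p-1)})$. By (\ref{quot}), the cells of $Z_Q(X)/\Gamma$ lying over this orbit are the $N_W(Q)$-orbits of pairs $(ge,b)$, with $ge \subseteq X^Q$ and $b \in B(Q)$. Conjugating $Q$ and $b$ by $g^{-1}$ puts these in bijection with the $P$-conjugacy classes of pairs $(Q',b')$, where $Q' \subseteq P$ is conjugate to $Q$ in $W$, and $b' \in B(Q')$.

\medskip
\noindent
Take such a cell, and represent it by a pair $(ge,b)$ in which $ge \subseteq Y$ and $b$ is one of our orbit representatives. The corresponding generator of the $E^1$-term is the image of the fundamental class of the free $\Gamma_b$-pair $\Gamma_b \times (ge, \partial (ge))$. Apply the maps that define $\Phi_Q$ to this pair. By (K3) and (K2), the fundamental class is sent to
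\[ b \in R(Q) = K_p^W(W/Q \times (ge, \partial (ge))). \]
By (K1), its image in the summand of $e$ is $\Ind_{Q'}^P(b')$. As $Q$ and the cell vary, these elements run through the basis of $R(P) \otimes \Lambda$ given in Claim \ref{induction}. So $\Phi \otimes \Lambda$ is an isomorphism on $E^1$.
\end{proof}

\noindent
It remains to remove the hypothesis. For this we apply the theorem just proved to the unit sphere in a reflection representation.

\begin{thm} \label{free}
The statement $(\mbox{F}_r)$ holds for all $r$.
\end{thm}
\begin{proof}
The statement $(\mbox{F}_1)$ is vacuous. Assume $(\mbox{F}_r)$, and let $W$ be finite and irreducible of rank $r$. Then $\Sigma$ is equivariantly homeomorphic to the unit ball in $V$. It is a cone, with apex the coset $W$, over the subcomplex $\partial \Sigma$ spanned by the other cosets. There is an exact sequence
\[ K_0^W(\partial \Sigma) \stackrel{i}{\lra} K_0^W(\Sigma) = R(W) \lra K_0^W(\Sigma, \partial \Sigma). \]
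The last group is free abelian; compare \cite{Kar}. Indeed, equivariant Bott periodicity \cite{Kas} identifies it with the K-homology of the finite dimensional graded $C^*$-algebra $\mbox{Cliff}(V \otimes \C) \rtimes W$. Such an algebra is a product of graded matrix algebras over $\C$ and over the first complex Clifford algebra, and each factor contributes $\Z$ or $0$. It is therefore enough to show that the cokernel of $i \otimes \Lambda$ is $\Rb(W) \otimes \Lambda$.

\medskip
\noindent
Every proper parabolic subgroup is the stabilizer of a vertex of $\partial \Sigma$, so the image of $i$ contains all representations induced from such subgroups. For the converse, note that Theorem \ref{compare} applies to $X = \partial \Sigma$. By naturality, the image of $i \otimes \Lambda$ lies in the sum of the images of the maps
\[ \Phi_Q : K_0(M_Q(\Sigma)) \otimes \Lambda \lra R(W) \otimes \Lambda, \quad \quad Q \neq W. \]
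For each $Q$, the complex $Y$ is a cone on which $\Gamma$ acts fixing the apex. In particular, the order of $\Gamma$ is invertible in $\Lambda$, and $M_Q(\Sigma)$ is homotopy equivalent to the disjoint union of the spaces $B\Gamma_b$. So $K_0(M_Q(\Sigma)) \otimes \Lambda$ is generated by classes of points. As in the previous proof, $\Phi_Q$ sends these classes to the characters $\Ind_Q^W(b)$, which vanish in $\Rb(W)$. This proves $(\mbox{F}_{r+1})$.
\end{proof}

\noindent
Theorem \ref{main} now follows from Theorem \ref{compare} with $X = \Sigma$ and $r = |S|+1$, together with the assembly isomorphism.

\section{Torsion and differentials}

\noindent
To use Theorem \ref{main} we need a combinatorial model for the extended quotient. Let $\cP$ be the set of pairs $(J,c)$, where $J$ is spherical and $c$ is a conjugacy class of $W_J$. We order it by setting $(J,c) \leq (J',c')$ if $J \subseteq J'$ and $c \subseteq c'$. Call a pair {\em reduced} if $c$ projects nontrivially to each irreducible factor of $W_J$.

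\begin{claim} \label{poset}
The space $\Sigma \eq W$ is the realization of $\cP$. It is homotopy equivalent to the realization of the subposet of reduced pairs.
\end{claim}
\begin{proof}
A cell of $\Sigma \eq W$ is given by a chain $J_0 \subsetneq \cdots \subsetneq J_p$ of spherical subsets, and a conjugacy class in its stabilizer $W_{J_0}$. This is the same as a chain in $\cP$, and the face maps agree. Deleting the components of $J$ on which $c$ is trivial is an order preserving retraction $f$ of $\cP$ onto the reduced pairs. Since $f(x) \leq x$ for all $x$, it is a homotopy equivalence.
\end{proof}

\noindent
Our examples are built from the following data. Let $\mathcal G_1, \ldots, \mathcal G_n$ be disjoint finite simple graphs. Declare some unordered pairs of vertices, lying in different graphs, to be {\em compatible}. Two cells (vertices or edges) of different graphs are compatible if each vertex of one is compatible with each vertex of the other. Let $S$ be the set of all vertices, and for $s \neq t$ put
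\[ m_{st} = \begin{cases} 3 & \mbox{if $s$ and $t$ span an edge of some $\mathcal G_i$,} \\ 2 & \mbox{if $s$ and $t$ are compatible,} \\ \infty & \mbox{otherwise.} \end{cases} \]
A triangle with labels $3$ is not spherical. So a spherical subset is a family of pairwise compatible cells, at most one from each graph. There is no $D_4$, and Theorem \ref{main} holds with $\Lambda = \Z$.

\begin{defn} \label{conf}
Let $M$ and $F$ be disjoint subsets of $\{1, \ldots, n\}$, and let $\mathbf{e} = (e_i)_{i \in F}$ be a family of pairwise compatible edges $e_i \subseteq \mathcal G_i$. Define $C(M,\mathbf{e})$ to be the subcomplex of $\prod_{i \in M} \mathcal G_i$ consisting of the products of cells that are compatible with one another and with all the $e_i$. The empty product is a point.
\end{defn}

\noindent
These are configuration spaces of the kind studied in \cite{AG}.

\begin{claim} \label{tokens}
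For the Coxeter group $W$ just defined, $\Sigma \eq W$ is homotopy equivalent to the disjoint union of all the spaces $C(M,\mathbf{e})$.
\end{claim}
\begin{proof}
In a reduced pair, each component of $J$ is a vertex with its reflection, an edge with its class of reflections, or an edge with its class of rotations. Let $M$ record the graphs in which one of the first two possibilities occurs, and let $\mathbf{e}$ record the edges of the third kind. Comparable reduced pairs have the same $M$ and $\mathbf{e}$. The reduced pairs with given $M$ and $\mathbf{e}$ form the face poset of $C(M,\mathbf{e})$.
\end{proof}

\noindent
Let $K$ be a finite simplicial complex. Write $\mathcal R_K$ for its real moment-angle complex. This is the subspace of the cube $[-1,1]^{K^{(0)}}$ consisting of the points whose coordinates in $(-1,1)$ are indexed by a simplex of $K$, possibly the empty one. By \cite{BBCG} there is a homotopy equivalence
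\begin{equation} \label{split}
S^1 \wedge \mathcal R_K \; \simeq \; \bigvee_{K'} S^2 \wedge |K'|,
\end{equation}
where $K'$ runs over the nonempty full subcomplexes of $K$.

\begin{claim} \label{moment}
Let $L$ be a finite flag complex. There is a Coxeter group $W(L)$ with labels in $\{2,3,\infty\}$ and no $D_4$, whose extended quotient is homotopy equivalent to a disjoint union of one copy of $\mathcal R_L$ and of finitely many spaces $\mathcal R_K$, with $K$ a proper full subcomplex of $L$.
\end{claim}
\begin{proof}
For each vertex $i$ of $L$, let $\mathcal G_i$ be the interval $[-1,1]$, subdivided at its midpoint $o_i$. Let any two vertices of different graphs be compatible, except for the pairs $o_i, o_j$ with $i$ and $j$ not adjacent in $L$. Every edge of $\mathcal G_i$ contains $o_i$. As $L$ is flag, the set $F$ in Definition \ref{conf} must be a simplex of $L$ or empty. Let $K$ be the full subcomplex of $L$ on those $j \in M$ that are adjacent to all vertices in $F$. On $C(M,\mathbf{e})$, the coordinates indexed by the remaining elements of $M$ can only take the values $\pm 1$. So $C(M,\mathbf{e})$ is a disjoint union of copies of $\mathcal R_K$. We have $K = L$ only if $M$ is the whole vertex set, and then $C(M,\mathbf{e}) = \mathcal R_L$.
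\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Replace $L$ by a homotopy equivalent finite flag complex, for example the barycentric subdivision of a simplicial model. Take $W = W(L)$. By Claim \ref{moment} and (\ref{split}), the suspension of $L$ is a stable summand of $\Sigma \eq W$. The Atiyah-Hirzebruch spectral sequence is natural for stable maps from $E^2$ onwards, so the first two statements follow from Theorem \ref{main}.

\medskip
\noindent
Now let $p$ be an odd prime, and let $A = S^k \cup_p e^{k+1}$ with $k$ large. Adams constructed a map $S^{2p-2} \wedge A \rightarrow A$ that induces an isomorphism in complex K-theory \cite{A}. Its cofiber $L$ has trivial reduced K-homology. The reduced homology of $L$ consists of two copies of $\Z/p$, in degrees $k$ and $k+2p-1$. Hence $d^{2p-1} \neq 0$ for $L$, and so also for $W(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torsion}]
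The free product of two Coxeter groups is the Coxeter group obtained by giving all new pairs the label $\infty$. In the poset $\cP$, the pairs with $c = \{1\}$ form a contractible component, since $(\varnothing, \{1\})$ is least among them. The other components for a free product are exactly those of its two factors. So for groups without $D_4$, the torsion subgroups add under free products. It is therefore enough to treat two cases.

\medskip
\noindent
{\bf The case $T_0 = \Z/m$, $T_1 = 0$}. Let $L$ be a flag triangulation of the Moore space $S^1 \cup_m e^2$, in which $S^1$ is a subcomplex. Each edge outside $S^1$ lies in exactly two triangles, and any two triangles are joined by a chain of triangles meeting along such edges. Consequently, a subcomplex that contains some triangles but not all of them has a free edge. By repeated collapses, every proper full subcomplex of $L$ is homotopy equivalent to a graph, and has torsion free K-homology. On the other hand, $\tilde{K}_1(L) = \Z/m$ and $\tilde{K}_0(L) = 0$. By Claim \ref{moment} and (\ref{split}), the torsion of $K_*(C_r^*W(L))$ is a single copy of $\Z/m$, in even degree.

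\medskip
\noindent
{\bf The case $T_0 = 0$, $T_1 \neq 0$}. Choose a finite connected $2$-dimensional simplicial complex $P$ with $H_1(P) \cong T_1$, and let $\mathcal G_1$ be its $1$-skeleton. Let $\mathcal G_2$ have two vertices $u$ and $v$, and one further vertex $t_\sigma$ for each triangle $\sigma$ of $P$, joined by edges to $u$ and to $v$. Let $u$ and $v$ be compatible with all vertices of $\mathcal G_1$, and let $t_\sigma$ be compatible with just the three vertices of $\sigma$.

\medskip
\noindent
The spaces $C(M,\mathbf{e})$ with $|M| \leq 1$ have dimension at most one. The only other one is
\[ C = \big( \mathcal G_1 \times \{u,v\} \big) \; \cup \; \bigcup_\sigma \partial \sigma \times \gamma_\sigma, \]
where $\gamma_\sigma$ is the arc from $u$ to $v$ through $t_\sigma$. There is a Mayer-Vietoris sequence
\[ \bigoplus_\sigma H_1(\partial \sigma) \lra H_1(\mathcal G_1) \oplus H_1(\mathcal G_1) \lra H_1(C) \lra \bigoplus_\sigma H_0(\partial \sigma). \]
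The first map sends $z$ to $(z,-z)$, so its cokernel is $H_1(\mathcal G_1) \oplus H_1(P)$. The torsion subgroup of $H_1(C)$ is therefore $T_1$. Since $C$ has dimension two, $K_1(C) = H_1(C)$, while $K_0(C) = H_0(C) \oplus H_2(C)$ is free. Now apply Claim \ref{tokens} and Theorem \ref{main}.
\end{proof}

\section{Some related remarks}

\noindent
{\bf Low dimensions}.

\noindent
The dimension of $\Sigma$ is the largest size of a spherical subset. In the last example above it equals four. This is the smallest dimension in which torsion occurs, by the following extension of the torsion freeness theorem of \cite{LORS}.

\begin{thm}
Assume that every spherical subset of $S$ has at most three elements. Then $K_1(C_r^*W)$ is free abelian, and $K_0(C_r^*W)$ is free abelian of rank equal to the number of conjugacy classes of elements of finite order in $W$.
\end{thm}
\begin{proof}
Theorem \ref{main} holds with $\Lambda = \Z$. The spaces $\Sigma^w$ are connected, so it is enough to show that each component of $\cP$ has the homotopy type of a graph. The component of the identity is contractible. If the parabolic closure of $w$ has rank at least two, then all pairs in the component of $w$ have $|J| \in \{2,3\}$, so that component is a graph.

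\medskip
\noindent
It remains to consider the pairs $(J,c)$ in which $c$ is a class of reflections. Among them, those for which $J$ is a vertex, or an edge with odd label, form the face poset of a graph $\mathcal O$. The cells of $\mathcal O$ that lie below a given pair $(J,c)$ make up one component of the graph of odd edges in $J$. This component is a tree, because spherical diagrams are forests. By Quillen's Theorem A \cite{Q}, the inclusion of $\mathcal O$ is a homotopy equivalence. (The graph $\mathcal O$ is the one in Brink's theorem \cite{Br}.)
\end{proof}

\medskip
\noindent
{\bf The prime $2$}.

\noindent
When $D_4$ is present, we inverted $2$ for two reasons. The defect groups of Lemma \ref{defect} can be nontrivial, in which case $\Gamma$ does not act freely on $Y$. In addition, the bases in Claim \ref{basis} for the types $D_{2k}$ were constructed only over $\Z[\frac{1}{2}]$. For such groups Theorem \ref{main} determines the ranks and all the odd torsion of $K_*(C_r^*W)$, and we make no assertion about the $2$-primary part. Theorems \ref{torsion} and \ref{universal} are not affected, since their proofs use only the integral case.

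\appendix
\section{Normalizers in finite Coxeter groups}

\noindent
Here we prove Lemma \ref{defect}. The defect group of a product is the product of the defect groups, so we may assume that $P$ is irreducible and that $Q = W_I$ is a standard parabolic subgroup. Put $N = N_P(Q)/Q \cong N_I$ and $E = V_P^Q$, and let $\Omega \subseteq N$ be the subgroup generated by reflections of $E$. We use Steinberg's theorem that the pointwise stabilizer of a subspace of $V_P$ is generated by reflections of $P$.

\medskip
\noindent
{\bf The classical types}. In type $A$, the group $Q$ is a Young subgroup. Suppose that it has $m_i$ blocks of size $i$. Then $N$ is $\prod \mathfrak{S}_{m_i}$, acting on $E$ by permuting the coordinates that correspond to blocks of equal size. In type $B_n$, the group $Q$ is the product of a Young subgroup and a group of type $B_k$, with $k \geq 0$. Then $N$ is $\prod W(B_{m_i})$, acting by signed permutations of these coordinates. In both cases $N = \Omega$.

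\medskip
\noindent
In type $D_n$, up to a diagram automorphism, $Q$ is a Young subgroup or the product of one with a group of type $D_k$. Again $N$ acts on $E$ as a subgroup of $\prod W(B_{m_i})$. It contains the exchange of any two blocks of equal size, with or without a change of both signs. These are reflections of $E$, and they generate $\prod W(D_{m_i})$. So $N/\Omega$ is a $2$-group.

\medskip
\noindent
{\bf The types $I_2(m)$, $H_3$, $H_4$, $F_4$}. If $Q$ is trivial, or $\dim E \leq 1$, then clearly $N = \Omega$. If $Q$ has rank one, then $N_I$ is the stabilizer of a root, and $N = \Omega$ by Steinberg's theorem. There remains the case that $P$ has type $F_4$ or $H_4$ and $Q$ has rank two. From the diagrams one sees that $Q$ is then contained in a parabolic subgroup of type $B_3$ or $H_3$. The central longest element of that subgroup acts on the plane $E$ as a reflection. A finite subgroup of $O(2)$ that contains a reflection is generated by reflections, so $N = \Omega$.

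\medskip
\noindent
{\bf The types $E_6$, $E_7$, $E_8$}. The kernel of the map $N_I \rightarrow \Aut(I)$ to the group of diagram automorphisms is the pointwise stabilizer of the span of $\Pi_I$. By Steinberg's theorem it is contained in $\Omega$. Hence $N/\Omega$ is a subquotient of $\Aut(I)$, and we are done if the latter is a $2$-group.

\medskip
\noindent
Number the diagram so that $1,3,4,5,6,7,8$ is a path and $2$ is joined to $4$. By the classification of parabolic subgroups \cite{GP}, every $I$ for which $\Aut(I)$ is not a $2$-group is conjugate to one of the following sets. For each of them we specify a node $s$.
\[ \begin{array}{lll|lll}
\mbox{type} & I & s & \mbox{type} & I & s \\ \hline
3A_1 & \{1,4,6\} & 3 & D_4 & \{2,3,4,5\} & 1 \\
3A_1 & \{2,5,7\} & 6 & D_4 + A_1 & \{2,3,4,5,7\} & 1 \\
4A_1 & \{2,3,5,7\} & 6 & D_4 + A_2 & \{2,3,4,5,7,8\} & 1 \\
A_2 + 3A_1 & \{1,2,3,5,7\} & 6 & & &
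\end{array} \]
The component $L$ of $s$ in $I \cup \{s\}$ has type $A_3$ for the sets on the left, and type $D_5$ for those on the right. In each case $\nu = w_L w_{L - \{s\}}$ belongs to $N_I$. It is nontrivial, and it fixes the hyperplane of $E$ orthogonal to $\alpha_s$, so it is a reflection of $E$. On $I$ it exchanges two isolated nodes, or two of the three ends of $D_4$, and fixes all other nodes.

\medskip
\noindent
The group $\Aut(I)$ is $\mathfrak{S}_3$, $\mathfrak{S}_3 \times \Z/2$ or $\mathfrak{S}_4$, and $\nu$ maps to a transposition in $\mathfrak{S}_3$ or $\mathfrak{S}_4$. In any subgroup of $\Aut(I)$ containing this transposition, its normal closure contains every element of order three. Since $\nu \in \Omega$ and $\Omega$ is normal in $N$, the quotient $N/\Omega$ is a $2$-group.

\medskip
\noindent
The types that contain no $D_4$ are $A_n$, $B_n$, $I_2(m)$, $H_3$, $H_4$ and $F_4$, and for these we found $N = \Omega$. This completes the proof of Lemma \ref{defect}. \qed

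\begin{thebibliography}{BBCG}

\bibitem[AG]{AG} A. Abrams, R. Ghrist, {\em State complexes for metamorphic robots}, Int. J. Robotics Res. 23 (2004), 811--826.

\bibitem[A]{A} J. F. Adams, {\em On the groups $J(X)$, IV}, Topology 5 (1966), 21--71.

\bibitem[BBCG]{BBCG} A. Bahri, M. Bendersky, F. R. Cohen, S. Gitler, {\em The polyhedral product functor: a method of decomposition for moment-angle complexes, arrangements and related spaces}, Adv. Math. 225 (2010), 1634--1668.

\bibitem[BC]{BC} P. Baum, A. Connes, {\em Chern character for discrete groups}, in: A f\^ete of topology, Academic Press, 1988, 163--232.

\bibitem[BCH]{BCH} P. Baum, A. Connes, N. Higson, {\em Classifying space for proper actions and K-theory of group $C^*$-algebras}, Contemp. Math. 167 (1994), 240--291.

\bibitem[Bo]{Bo} R. E. Borcherds, {\em Coxeter groups, Lorentzian lattices, and K3 surfaces}, Internat. Math. Res. Notices (1998), 1011--1031.

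\bibitem[BJS]{BJS} M. Bo\.zejko, T. Januszkiewicz, R. J. Spatzier, {\em Infinite Coxeter groups do not have Kazhdan's property}, J. Operator Theory 19 (1988), 63--67.

\bibitem[Br]{Br} B. Brink, {\em On centralizers of reflections in Coxeter groups}, Bull. London Math. Soc. 28 (1996), 465--470.

\bibitem[BH]{BH} B. Brink, R. B. Howlett, {\em Normalizers of parabolic subgroups in Coxeter groups}, Invent. Math. 136 (1999), 323--351.

\bibitem[D]{D} M. W. Davis, {\em The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem[DL]{DL} D. Degrijse, I. J. Leary, {\em Equivariant vector bundles over classifying spaces for proper actions}, Algebr. Geom. Topol. 17 (2017), 131--156.

\bibitem[De]{De} V. V. Deodhar, {\em On the root system of a Coxeter group}, Comm. Algebra 10 (1982), 611--630.

\bibitem[GP]{GP} M. Geck, G. Pfeiffer, {\em Characters of finite Coxeter groups and Iwahori-Hecke algebras}, Oxford University Press, 2000.

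\bibitem[HK]{HK} N. Higson, G. Kasparov, {\em E-theory and KK-theory for groups which act properly and isometrically on Hilbert space}, Invent. Math. 144 (2001), 23--74.

\bibitem[H]{H} R. B. Howlett, {\em Normalizers of parabolic subgroups of reflection groups}, J. London Math. Soc. 21 (1980), 62--80.

\bibitem[Kar]{Kar} M. Karoubi, {\em Equivariant K-theory of real vector spaces and real projective spaces}, Topology Appl. 122 (2002), 531--546.

\bibitem[Kas]{Kas} G. Kasparov, {\em Equivariant KK-theory and the Novikov conjecture}, Invent. Math. 91 (1988), 147--201.

\bibitem[Ki]{Ki} N. Kitchloo, {\em Dominant K-theory and integrable highest weight representations of Kac-Moody groups}, Adv. Math. 221 (2009).

\bibitem[LORS]{LORS} J.-F. Lafont, I. J. Ortiz, A. D. Rahm, R. J. S\'anchez-Garc\'ia, {\em Equivariant K-homology for hyperbolic reflection groups}, Q. J. Math. 69 (2018), 1475--1505.

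\bibitem[L]{L} W. L\"uck, {\em The relation between the Baum-Connes conjecture and the trace conjecture}, Invent. Math. 149 (2002), 123--152.

\bibitem[MV]{MV} G. Mislin, A. Valette, {\em Proper group actions and the Baum-Connes conjecture}, Birkh\"auser, 2003.

\bibitem[Q]{Q} D. Quillen, {\em Higher algebraic K-theory I}, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem[R]{R} M. Reeder, {\em Euler-Poincar\'e pairings and elliptic representations of Weyl groups and $p$-adic groups}, Compositio Math. 129 (2001), 149--181.

\bibitem[SG]{SG} R. J. S\'anchez-Garc\'ia, {\em Equivariant K-homology for some Coxeter groups}, J. London Math. Soc. 75 (2007), 773--790.

\bibitem[So]{So} M. Solleveld, {\em Topological K-theory of affine Hecke algebras}, Ann. K-Theory 3 (2018), 395--460.

\bibitem[V]{V} E. B. Vinberg, {\em Discrete linear groups generated by reflections}, Math. USSR Izv. 5 (1971), 1083--1119.

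\end{thebibliography}

\end{document}
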